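\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Sg}{\mathbb{S}_g}

\title{Excluded Minors for Orientable Surfaces\\ Have Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An excluded minor for a surface is a minor-minimal graph that does not embed in it. We prove that every excluded minor for the orientable surface of genus $g$ has at most $(g+2)^c$ edges, for an absolute constant $c$. Recent approaches to such bounds depend on the absence of deeply nested planar regions. Excluded minors for orientable surfaces can have such regions, and can have quadratically many edges. We show instead that, away from polynomially many points, the embeddings that matter differ from a fixed one only by reversals of orientation along disjoint curves.
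\end{abstract}

\section{Introduction}

We first fix terminology. All graphs are finite, and may have parallel edges. We write $G\backslash e$ and $G/e$ for the results of deleting and contracting an edge $e$. The sphere with $g$ handles is denoted by $\Sg$, and the \emph{genus} of a graph is the least $g$ such that it embeds in $\Sg$. A graph $G$ without isolated vertices is an \emph{excluded minor} for a surface if $G$ does not embed in it, but $G\backslash e$ and $G/e$ do for every edge $e$.

Hegde and Thomas~\cite{HT} described the minimal ways in which an embedding of a minor can fail to extend to the whole graph. Their purpose was to generate lists of obstructions to embeddability, like those of Kuratowski for the plane and Archdeacon~\cite{Arch} for the projective plane. Every surface has a finite list of excluded minors~\cite{GM8}, and the basic quantitative question is how large its members can be. Seymour~\cite{Sey} gave the following answer.

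\begin{theorem}\label{thm:sey}
Every excluded minor for a surface of Euler genus $k$ has at most $2^{2^{(3k+9)^9}}$ vertices.
\end{theorem}

Houdaigoui and Kawarabayashi recently gave a quasi-polynomial bound and conjectured a polynomial one~\cite{HK1}. They then gave the bound $k^{2+o(1)}$~\cite{HK2}. These bounds are stated for all surfaces. Both proofs, however, rest on the assertion that an excluded minor, embedded in a surface of Euler genus $k+1$ or $k+2$, has only $O(\log k)$ disjoint nested contractible cycles. We show in Section~\ref{sec:lower} that this assertion is false for orientable surfaces. So those proofs do not cover the orientable case, for which we know of no valid bound better than Theorem~\ref{thm:sey}. We prove the conjecture in that case.

\begin{theorem}\label{thm:poly}
There is a constant $c$ such that the following hold for all $g\ge0$.
\begin{enumerate}
\item Every excluded minor for $\Sg$ has at most $(g+2)^c$ edges.
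\item Every graph that does not embed in $\Sg$ contains a subdivision of a graph that has at most $(g+2)^c$ edges and does not embed in $\Sg$.
\end{enumerate}
\end{theorem}

In particular, the number of excluded minors for $\Sg$ is at most exponential in a power of $g$. We do not determine the best exponent. It is at least two, and the one our proof gives is very large.

Orientable surfaces present two difficulties of their own. First, an embedding can reverse the orientation on one side of a curve, at a cost of about one handle for every two vertices on the curve~\cite{ABY,FHRR,RT,MS}. The genus therefore depends on distances, and an edge deep inside a planar region need not be irrelevant. Second, the genus is far from additive over separations of order three~\cite{ArchNon}, so even a planar piece with few attachments needs care.

\section{Main Theorem}

Constants implied by $O(\cdot)$ are absolute unless we say otherwise. A quantity is \emph{polynomially bounded} if it is at most $(g+2)^{O(1)}$. We prove our result in the following form.

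\begin{theorem}\label{thm:main}
Let $g\ge1$, and let $G$ be a $2$-connected excluded minor for $\Sg$. Then $|E(G)|$ is polynomially bounded.
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm:poly}, assuming Theorem~\ref{thm:main}.}
The genus of a graph is the sum of the genera of its blocks~\cite{BHKY}. Hence an excluded minor for $\Sg$ has at most $g+1$ blocks, each of which is an excluded minor for an orientable surface of genus at most $g$. The first statement follows from Theorem~\ref{thm:main} and Kuratowski's theorem. A graph with a minor $G$ contains a subdivision of a graph that is obtained from $G$ by splitting vertices and has at most $3|E(G)|$ edges. This gives the second statement.~\qed

\section{Outline of Proof}

We use one recent tool. It is a special case of the theorem on shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than.

\begin{theorem}[\cite{CCLMST}]\label{thm:short}
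There is an integer $h$ with the following property. For every connected planar graph and every $r>0$, the vertex set can be partitioned into \emph{clusters}, each inducing a connected subgraph of diameter at most $r$, such that any two vertices at distance at most $r$ lie in clusters at distance at most $h$ in the graph obtained by contracting all clusters.
\end{theorem}

Embed $G$ in $\mathbb S_{g+1}$. In Section~\ref{sec:prelim} we cut this surface into a disk of polynomially bounded perimeter, by re-embedding arguments of the kind used in~\cite{Sey,Tho}. Each graph $G\backslash e$ or $G/e$ embeds in $\Sg$, and we record where that embedding departs from the given one by a graph called a seam. In Section~\ref{sec:seams} we show that a seam is a single path behind every cut of size two, and is small behind every short curve.

Section~\ref{sec:junctions} is the heart of the proof. There we show that all the seams together branch at only polynomially many places. We repeatedly halve the size of a set that cuts off many branch points, losing a constant fraction of them each time. This scheme is modeled on the recursion for planar Steiner trees in~\cite{PPSL}, although the halving step is different.

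Finally, in Section~\ref{sec:proof} we cut the disk further, so that inside it every seam consists of disjoint paths. Then the genus depends only on distances between boundary points. Minimality with respect to such distances, a notion studied in~\cite{Sch}, forces the disk to be small.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:proof}, $G$ is as in Theorem~\ref{thm:main}. Undoing a deletion or a contraction costs at most one handle. So $G$ has genus $g+1$, and every $G\backslash e$ and $G/e$ has genus exactly $g$. Fix an embedding of $G$ in $\Sigma=\mathbb S_{g+1}$; all its faces are open disks. The graph $G$ is simple, and it has the following property.
\begin{itemize}
\item[(P)] If a subgraph $B$ meets the rest of $G$ in at most two vertices, and can be drawn in a disk with those vertices on the boundary, then $B$ has at most one edge.
\end{itemize}
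Indeed, otherwise replace $B$ by an edge, embed the resulting minor in $\Sg$, and draw $B$ along that edge.

We also use a standard consequence of Euler's formula (see \cite[Section~4.2]{MT}). In a surface of genus $O(g)$ with at most two punctures, each of the following falls into $O(g)$ homotopy classes: disjoint simple closed curves, simple closed curves disjoint except for one common point, and internally disjoint arcs with the same ends. The members of a class, unless they are contractible closed curves, are parallel.

A \emph{sleeve} of length $k$ is a sequence $C_1,\ldots,C_k$ of cycles or paths of $G$, together with a set $U\subseteq V(G)$, of one of two kinds.
\begin{enumerate}
\item $U=\emptyset$, and $C_i$ is the image of $S^1\times\{i\}$ under an embedding of $S^1\times[1,k]$ in $\Sigma$.
\item $U=\{u,v\}$, possibly with $u=v$, and $C_i$ is the image of $[0,1]\times\{i\}$ under a map $[0,1]\times[1,k]\to\Sigma$ that sends $\{0\}\times[1,k]$ to $u$, sends $\{1\}\times[1,k]$ to $v$, and is otherwise injective.
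\end{enumerate}
For an interval $I=[i,j]$ let $G_I$ be the part of $G$ between $C_i$ and $C_j$, inclusive. Let $\kappa(I)$ be the maximum number of disjoint paths from $C_i$ to $C_j$ in $G_I$, where the vertices of $U$ count as paths. A \emph{level curve} is a curve in the sleeve parallel to the $C_i$. By Menger's theorem and planarity, some level curve between $C_i$ and $C_j$ meets $G$ in exactly $\kappa(I)$ vertices and nowhere else. The sleeve is \emph{admissible} if $U=\emptyset$, or $\kappa([i,i+1])\le50$ for all $i$.

\begin{lemma}\label{lem:thick}
In an admissible sleeve, every interval $I$ with $\kappa(I)\ge3$ has length $O(g^2)$.
\end{lemma}

\emph{Proof:}
Let $m=2g+51$. If $I$ is long, it contains $m+1$ nested intervals, each extending the previous one at both ends by a large multiple of $g$. Two consecutive ones $I'\subset I''$ satisfy $\min(\kappa(I'),m)=\min(\kappa(I''),m)$; call this value $w$. Fix $w$ disjoint paths across $I''$, including the vertices of $U$. Let $e$ be an edge of a curve $C_i$ with $i\in I'$ that lies on none of these paths, and embed $G\backslash e$ in $\Sg$.

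Consider the indices $i$ divisible by three such that $[i-1,i+1]$ lies in $I''$ to the left of $I'$. Reroute each such $C_i$ in $G_{[i-1,i]}$ as close to $C_{i-1}$ as possible, subject to meeting it only in $U$. Let $L_i$ and $M_i$ be the $C_i$-bridges of $G_{[i-1,i+1]}$ containing $C_{i-1}$ and $C_{i+1}$. Every edge that leaves $C_i-U$ to the left in $\Sigma$ now belongs to $L_i$. Call $C_i$ \emph{regular} if, in $\Sg$, the bridge $L_i$ attaches to $C_i-U$ from one side only and $M_i$ from the other side only. We claim that some $C_i$ is regular.

Suppose that five of these curves are homotopic in $\Sg$ and are not contractible cycles. Choose one, $C_i$, that is extreme among the five neither by index nor by position in $\Sg$. Each of the two regions adjacent to $C_i$ is bounded by $C_i$ and one other member of the five. The fixed paths join $L_i$ to the member with the previous index, and $M_i$ to the member with the next index. So $L_i$ and $M_i$ lie in different regions, and $C_i$ is regular.

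We may therefore assume that $|U|\le1$ and that $g+1$ of the cycles $C_i$ are contractible in $\Sg$ and not regular. For each of them, $L_i$ and $M_i$ lie on the same side. So do all the other $C_j\cup L_j\cup M_j$, since they are joined to $L_i$ or $M_i$ by paths avoiding $C_i$. Replace the other side by a disk containing a new vertex adjacent to all of $V(C_i)$. The bridges $L_i$ and $M_i$ overlap, for otherwise two vertices of $C_i$ would meet all paths across $I''$. Hence $C_i\cup L_i\cup M_i$ with the new vertex is non-planar. We have embedded in $\Sg$ a union of $g+1$ non-planar graphs that are disjoint apart from $U$, contrary to~\cite{BHKY}. This proves the claim.

By symmetry there is also a regular $C_j$ to the right of $I'$. Delete everything strictly between $C_i$ and $C_j$ except for $w$ disjoint paths joining them. By regularity, $C_i$ and $C_j$ have thin collars, on the sides where these paths leave, that meet nothing else.

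If $w<m$, cut $G_{[i,j]}$ along a level curve with $w$ vertices, draw its two halves in the collars, and join them by the paths. If $w=m$, then $U=\emptyset$. The paths meet the two cycles in the same cyclic order, so together with the cycles they have an induced embedding of genus $0$ or $\lfloor(w-1)/2\rfloor$. The latter exceeds $g$. Thus consecutive paths bound facial walks, and filling these with disks gives an annulus in which we can draw $G_{[i,j]}$. In both cases $G$ embeds in $\Sg$, a contradiction.~\qed

\begin{lemma}\label{lem:sleeve}
Every admissible sleeve has polynomially bounded length.
\end{lemma}

\emph{Proof:}
By Lemma~\ref{lem:thick}, all intervals of some length $O(g^2)$ have $\kappa\le2$. Suppose $U\ne\emptyset$. Two well-separated intervals cannot both have $\kappa=|U|$, because the part of $G$ between their level curves would contradict (P) or $2$-connectivity. So in a long sleeve $|U|=1$, and the first or last third has $\kappa=2$. If $U=\emptyset$, then $\kappa\ge1$ always, so either some long interval has $\kappa=2$ or all long intervals have $\kappa=1$.

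Thus, if the length exceeds a suitable polynomial, we find $w\in\{1,2\}$ and an interval crossed by $w$ disjoint paths, one of which is $U$ if $U\ne\emptyset$. In it we find $(10g+20)^2+1$ level curves, each meeting $G$ in exactly $w$ vertices, with at least three of the $C_i$ between consecutive ones. They cut out subgraphs that we call \emph{pieces}.

A piece, or a union of consecutive pieces, is \emph{flat} if it can be drawn in a disk with its $w$ entry vertices on one boundary arc and its $w$ exit vertices on another, the arcs being disjoint apart from $U$. A union of consecutive flat pieces is flat. If there are $10g+20$ consecutive flat pieces, let $\Gamma$ be their union. Otherwise let $\Gamma$ be the union of all pieces. Select $g+2$ pieces of $\Gamma$, pairwise at least four apart and not among the first two or last two. In the second case select non-flat ones. Thus if a selected piece is flat, then so is $\Gamma$.

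Let $e$ be an edge of the first piece of $\Gamma$ that is not on the $w$ paths, and embed $G\backslash e$ in $\Sg$. We show that after deleting all of $\Gamma$ but the paths, we can insert a copy of $\Gamma$ along the paths. This embeds $G$ in $\Sg$, a contradiction.

\textbf{Case 1: $U=\emptyset$.}
Some selected piece $\Pi$, together with its two neighbors, has an induced embedding of genus zero. The entering paths are joined by a cycle in the preceding piece, so they arrive at the same boundary circle of a regular neighborhood of $\Pi$. The same holds for the leaving paths. Delete all of $\Gamma$ but $\Pi$ and the paths, and fill the other boundary circles with disks.

If the two circles are different, we obtain an annulus, and $\Gamma$ can be drawn in it in place of $\Pi$. If they are equal, we obtain a disk. By the planarity of the three pieces, the entering and leaving paths do not alternate on its boundary. So $\Pi$ is flat, hence $\Gamma$ is flat, and $\Gamma$ can be drawn in the disk.

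\textbf{Case 2: $U=\{u\}$.}
Let $P$ be the non-trivial path. Delete the unselected pieces of $\Gamma$, and then the selected ones one at a time, always keeping $P$ and $u$. One of the first $g+1$ selected pieces, say $\Pi$, is deleted without lowering the genus of the induced embedding. So, in the surface determined by the remaining graph, $\Pi$ is drawn in the disk faces on the two sides of $P\cap\Pi$.

If $u$ is incident with the faces on both sides, then there is a loop at $u$ crossing $P$ once, and we can draw $\Gamma$ along it. Otherwise the two faces are distinct and $u$ is incident with just one. Glue them along $P\cap\Pi$ and identify the occurrences of $u$ outside the resulting disk. This shows that $\Pi$ is flat. So $\Gamma$ is flat, and it can be drawn along an arc from $u$ to $P$.~\qed
\bigskip

The \emph{radial graph} of an embedded graph has a \emph{black} vertex for each vertex, a \emph{white} vertex in each face, and an edge for each corner of a face. Its faces are quadrilaterals, one for each edge of the embedded graph.

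\begin{lemma}\label{lem:diam}
The radial graph of $G$ has polynomially bounded diameter.
\end{lemma}

\emph{Proof:}
Let $f,f'$ be white vertices at distance $2\ell$, and fix an arc between them avoiding $V(G)$. For $j<\ell$, consider the edges of $G$ with exactly one side on a face at distance at most $2j$ from $f$. They form a subgraph with even degrees, whose vertices have distance $2j+1$ from $f$, and which the arc crosses an odd number of times. Choose a cycle in it that is crossed an odd number of times. We obtain $\ell$ disjoint cycles that are non-contractible in $\Sigma-\{f,f'\}$. They form $O(g)$ sleeves, and Lemma~\ref{lem:sleeve} applies.~\qed
\bigskip

Cut $\Sigma$ along $2g+2$ suitable fundamental loops of a breadth-first tree of the radial graph. We obtain a closed disk $D$, quadrangulated by a graph $R$. The boundary $\partial D$ is a cycle of $R$. Its length, and the distance of every vertex from it, are polynomially bounded. Vertices not on $\partial D$ are \emph{inner}.

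\begin{lemma}\label{lem:R}
The graph $R$ is simple, and any two of its vertices lie on at most two common faces. Any two black vertices are joined by only polynomially many internally disjoint paths of length at most $50$.
\end{lemma}

\emph{Proof:}
Parallel edges of $R$ would give a cutvertex of $G$. Two faces with the same black corners would give parallel edges of $G$, and two faces with the same white corners would contradict (P).

Let $P_1,P_2,\ldots$ be internally disjoint paths of length at most $50$ between black vertices $u$ and $v$, in their order in $D$, with the two outermost ones discarded. No face of $G$ meets both $P_{3i}$ and $P_{3i+1}$, so $G$ has a path $C_i$ from $u$ to $v$ between them. In $\Sigma$ the $C_i$ form a sleeve. It is admissible because of the paths $P_{3i+2}$, and so Lemma~\ref{lem:sleeve} applies.~\qed

\section{Seams}\label{sec:seams}

Let $q$ be a face of $R$, containing the edge $e$ of $G$, and let $d$ be a diagonal of $q$ with at least one inner end. Put $H=G\backslash e$ if the ends of $d$ are white, and $H=G/e$ if they are black. The radial graph of $H$ in $\Sigma$ arises by \emph{collapsing} $q$ along $d$: we identify the ends of $d$ and merge the two resulting pairs of parallel edges. Let $R_H$ be the corresponding quadrangulation of $D$.

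Let $K$ be a subgraph of the radial graph of $H$, without isolated vertices. For each white vertex of $K$, thicken its star in $K$ to an open disk, called a \emph{gap}, whose closure meets $H$ only in the black ends of the star. Let $X(K)$ be $\Sigma$ minus the gaps. This is a union of surfaces with boundary, joined at black vertices of $K$, and it contains $H$. If $K$ is the whole radial graph, then $X(K)$ is $H$ with its edges thickened, and so it embeds in $\Sg$.

Choose $K$ with as few edges as possible such that $X=X(K)$ embeds in $\Sg$, and fix such an embedding. We call $K$ the \emph{seam} of $d$. We use the same letter for the corresponding subgraph of $R_H$.

Near a black vertex of $K$, the space $X$ consists of \emph{sectors} meeting at that vertex. The black vertices divide the boundaries of the gaps into arcs called \emph{rims}. A rim runs along two edges of $K$ that are consecutive at a white vertex. The boundary circles of a regular neighborhood of $X$ in $\Sg$ trace closed sequences of rims, which we call \emph{facial walks}. Each rim is traced exactly once.

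\begin{lemma}\label{lem:fill}
Let $\gamma\subseteq X$ be a simple closed curve bounding an open disk $\Delta$ in $\Sigma$, and let $u\in\gamma$. Suppose that in $\Sg$ the arc $\gamma-u$ has a side on which nothing of $X-\Delta$ is attached. Then $\Delta$ contains no gap.
\end{lemma}

\emph{Proof:}
By the minimality of $K$ it suffices to embed $X\cup\Delta$ in $\Sg$. Start with $X-\Delta$, whose sectors may include bare ends of $\gamma$. If both ends of $\gamma$ belong to the same sector at $u$, then it is the only sector there, and $\gamma$ bounds a face. Otherwise detach from $u$ the sector containing the last end of $\gamma$. Drag its tip back along the free side of $\gamma$, and reattach it to $u$ next to the first end. Again $\gamma$ bounds a face. Capping this boundary circle with $\Delta$ does not increase the genus.~\qed

\begin{lemma}\label{lem:two}
Let $\Delta\subseteq D$ be a closed disk whose boundary meets $K\cup\partial D$ in at most two points, which are vertices. Then the edges of $K$ in $\Delta$, if there are any, form a path between two such points.
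\end{lemma}

\emph{Proof:}
Suppose first that $K\cap\Delta$ has an edge but contains no such path. After shrinking $\Delta$, we may assume that its boundary meets $K$ in at most one vertex. If there is none, or it is black, we contradict Lemma~\ref{lem:fill}. If it is white, we may assume that it has an edge outside $\Delta$, for otherwise we can move the boundary off it. Delete from $K$ the edges in $\Delta$. The new space arises from a subspace of $X$ by attaching a disk along a boundary arc. So it embeds in $\Sg$, a contradiction.

Now let $P$ be a shortest path in $K\cap\Delta$ between the two points $u,v$, and let it have $w$ internal black vertices. Let $\alpha,\beta$ be the two arcs of $\partial\Delta-\{u,v\}$. A set of black vertices that separates $\alpha$ from $\beta$ in $(X\cap\Delta)-\{u,v\}$ contains the internal black vertices of a path of $K\cap\Delta$ from $u$ to $v$. So by Menger's theorem this space contains $w$ disjoint arcs from $\alpha$ to $\beta$.

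Inside $\Delta$, keep only these arcs and thin collars of $\alpha$ and $\beta$, and then contract the arcs. The result embeds in $\Sg$. It is homeomorphic to $X(K')$, where $K'$ is obtained from $K$ by replacing $K\cap\Delta$ with $P$. By minimality $K'=K$.~\qed
\bigskip

A subgraph of $K$ is \emph{inner} if all its vertices are. A path of $K$ is \emph{bare} if it is inner and all its vertices have degree two in $K$. Lemma~\ref{lem:two} shows that $K$ has no parallel edges in $D$. It also shows that if $|Y|\le2$, then $K-Y$ has at most one inner component, and that this is a bare path joining the two vertices of $Y$. In particular, inner vertices of $K$ have degree at least two.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item No sequence of consecutive rims of a facial walk forms a closed walk in $D$ whose black vertices, except possibly its base point, are inner.
\item Two black vertices, at least one of which is inner, have at most two common neighbors in $K$.
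\end{enumerate}
\end{lemma}

\emph{Proof:}
A shortest sequence as in the first statement is a simple closed curve. By Lemma~\ref{lem:fill} it bounds a disk contained in $X$. At any black vertex other than the base point, the facial walk passes between the two rims of one sector. Such a vertex would have degree one, so there is none. The curve is therefore a single rim running along two parallel edges, which is impossible.

If $u$ and $v$ have three common neighbors, then a $4$-cycle through $u,v$ encloses one of them. The part of $X$ inside this cycle meets the rest only in $u$ and $v$, and it contains an arc between them. Replace it by a thickening of that arc. This shows that all edges inside the cycle can be deleted from $K$, a contradiction.~\qed
\bigskip

The next lemma is our substitute for additivity of the genus.

\begin{lemma}\label{lem:rigid}
Let $\Delta\subseteq D$ be a closed disk whose boundary consists of one or two disjoint paths of $R_H$, with $\rho$ vertices in total, and equally many open arcs disjoint from $K\cup\partial D$. If there are two paths, let $P$ be a path of $R_H$ in $\Delta$ between them, with $w$ black vertices. Otherwise let $w=0$. Then at most $w+O(\rho)$ white vertices of $K$ in the interior of $\Delta$ have no neighbor in $K$ on $\partial\Delta$.
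\end{lemma}

\emph{Proof:}
Let there be $n$ such vertices. Let $X_0$ be $X$ minus the interior of $\Delta$, and let $X_1$ be the part of $X$ in $\Delta$ minus a thin collar of $\partial\Delta$. The plane set $X_1$ surrounds $n$ gaps, so its first Betti number is at least $n$.

Since $X$ is connected, $X_0$ has $O(\rho)$ components. By Lemma~\ref{lem:loop} no facial walk lies in $X_1$. Hence every component of $\Sg-X_1$ contains a point of $X$, and therefore a component of $X_0$. So $\Sg-X_1$ has $p=O(\rho)$ components.

Let $N$ be a regular neighborhood of $X_1$ in $\Sg$, with $a$ components and $b\ge a$ boundary circles. Then $\chi(N)\le a-n$. Remove $N$ and cap the $b$ circles. We obtain $p$ closed surfaces containing $X_0$, whose total genus $g'$ satisfies
\[
2p-2g'=2-2g-\chi(N)+b\ge 2-2g+n.
\]
Thus $g'\le g-n/2+O(\rho)$.

We now restore the part of $H$ in $\Delta$. If $P$ exists, we may assume that only its ends lie on $\partial\Delta$, and we cut $\Delta$ along it. Each resulting disk contains exactly one of the open arcs, and we attach it to $X_0$ along that arc at no cost. Since $H$ meets $R_H$ only in black vertices, it remains to identify $O(\rho)$ pairs of points on the boundary paths and at most $w$ pairs on $P$.

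Each identification costs at most one handle, and costs none if the two points lie on a common face. Treat the pairs on $P$ in order. When a pair costs a handle it merges two faces, and the next pair lies on the merged face. So $H$ embeds in genus $g'+w/2+O(\rho)$. As $H$ has genus $g$, the lemma follows.~\qed

\begin{lemma}\label{lem:shape}
There is a constant $c\ge10$ with the following property. Let $Z_1,Z_2$ be connected subgraphs of $R_H$ with at most $\rho$ vertices each, at distance more than $c\rho$; we allow $Z_2$ to be null. Let $B$ be an inner component of $K-V(Z_1\cup Z_2)$. Then $V(B)$ is partitioned by a bare path $P$ and induced subgraphs $B_1,B_2$, any of which may be null, such that for $i=1,2$:
\begin{enumerate}
\item every edge of $K$ leaving $B_i$ ends in $Z_i$, except for one edge to an end of $P$ if $P$ is not null;
\item all but $c\rho$ white vertices of $B_i$ are adjacent in $K$ to $Z_i$;
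\item the graph formed by $Z_i$, $B_i$ and the edges of $K$ between them has a connected subgraph with at most $c\rho-2$ vertices that contains $Z_i$ and is within distance two of every vertex.
\end{enumerate}
\end{lemma}

\emph{Proof:}
Take spanning trees of those $Z_i$ in which $B$ has a neighbor. Let $\Omega$ consist of these trees, $B$, and the edges of $K$ leaving $B$. If we contract the trees, the outer face of $\Omega$ visits each contracted tree at most once, because $B$ is connected. It visits at least one by Lemma~\ref{lem:two}. Draw arcs in the outer face alongside the parts of its boundary between these visits, and close them up by paths in the trees. This gives a disk containing $B$ to which Lemma~\ref{lem:rigid} applies.

Suppose that only one tree is visited, say that of $Z_1$. Then all but $O(\rho)$ white vertices of $B$ are adjacent to $Z_1$. So $B$ is within distance $O(\rho)$ of $Z_1$, and it has no neighbor in $Z_2$ if $c$ is large. Take $B_1=B$.

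Otherwise let $Q$ be a shortest path from $Z_1$ to $Z_2$ through $B$. Extend it within the trees and apply Lemma~\ref{lem:rigid}. At most two white vertices of $Q\cap B$ are adjacent to $Z_1\cup Z_2$. It follows that all but $O(\rho)$ white vertices of $B$ lie on $Q$ or are adjacent to $Z_1\cup Z_2$.

For $j\ge1$ with $2j+2<|E(Q)|$, the white vertices at distance $2j$ or $2j+1$ from $Z_1$, measured through $B$, meet all paths from $Z_1$ to $Z_2$ through $B$. Exactly one of them is on $Q$, and none is adjacent to $Z_1\cup Z_2$. So for some $j=O(\rho)$ there is only one, say $f_1$. Define $f_2$ symmetrically. Let $B_i$ consist of $f_i$ and the components of $B-\{f_1,f_2\}$ with a neighbor in $Z_i$. By Lemma~\ref{lem:two} the rest of $B$ is a bare path.

This proves the first two statements in both cases. For the third, take the exceptional white vertices of $B_i$ in order of distance from $Z_i$. Each can be joined to $Z_i$ or to an earlier one by a path of length at most three. These paths and $Z_i$ form the required subgraph.~\qed

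\begin{lemma}\label{lem:bare}
A bare path whose ends are at distance $\ell$ in $R_H$ has length $O(\ell)$.
\end{lemma}

\emph{Proof:}
Let $Q$ be a shortest path between the ends. Cut the bare path at the vertices of $Q$, and disregard the parts that are edges of $Q$. Each remaining part bounds a disk together with a subpath of $Q$. The maximal such disks have disjoint interiors, so their subpaths of $Q$ have total length at most $2\ell$. Apply Lemma~\ref{lem:rigid} to each maximal disk, slightly enlarged along the bare path. At most $2\ell+2$ internal white vertices of the bare path are adjacent in $K$ to $Q$, and the lemma follows.~\qed

\section{Counting Junctions}\label{sec:junctions}

We begin with a lemma about planar graphs. It combines Theorem~\ref{thm:short} with the fundamental cycles of Lipton and Tarjan~\cite{LT}.

\begin{lemma}\label{lem:planar}
For every $\delta>0$ there is $\eta>0$ such that the following holds for all sufficiently large $s$. Let $J$ be a planar graph, $Z$ a connected subgraph with at most $s$ vertices, and $z^*$ a vertex. Let $x_1,\ldots,x_N$ be distinct vertices, and let $F_i$ be a connected subgraph containing $Z$ and $x_i$. Suppose that every vertex of $F_i$ is within distance three, in $F_i$, of a fixed connected subgraph of $F_i$ with at most $s$ vertices. Then there are connected subgraphs $Y,Y'$ of $J$, with at most $\delta s$ vertices each, such that for at least $\eta N$ indices $i$ every path in $F_i$ from $x_i$ to $V(Z)\cup\{z^*\}$ meets $Y\cup Y'$.
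\end{lemma}

\emph{Proof:}
We may assume that $J$ is simple and is the union of the $F_i$, ignoring $z^*$ if it lies in none of them. We may also assume that $N$ is large in terms of $\delta$, for otherwise $Y=Y'=\{x_1\}$ will do. Fix $z\in V(Z)$ and a small $\varepsilon>0$ depending on $\delta$. Apply Theorem~\ref{thm:short} with $r=\varepsilon s$, and let $J'$ be the graph of clusters. It has radius $O(1/\varepsilon)$ from the cluster of $z$.

Take a breadth-first tree of $J'$ from that cluster. Lift it to a spanning tree $T$ of $J$, using a breadth-first tree inside each cluster. Extend $J$ to a plane triangulation. The duals of the edges not in $T$ form a tree $T^*$ of maximum degree three on the set of triangles.

A \emph{cell} is a subtree of $T^*$ joined to the rest by at most two edges. A vertex is \emph{interior} to a cell if all its triangles are in the cell, and is on its \emph{frontier} if some but not all are. The edges with exactly one side in the cell form the symmetric difference of at most two fundamental cycles. So the frontier is covered by at most two paths of $T$, possibly trivial, all of whose edges have exactly one side in the cell.

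For each of these paths, call its cluster nearest the root a \emph{top} of the cell. Call its other clusters \emph{flanks}. A cell has $O(1/\varepsilon)$ flanks. The edge of $T$ from a flank to its parent cluster has a side in the cell. Hence a cluster is a flank of at most two of any family of disjoint cells.

Each $F_i$ is covered by $a=O(1/\varepsilon)$ sets of diameter at most $\varepsilon s$ in $J$. Let $k=a(h+1)+1$. Assign each $x_i$ to an incident triangle, and let the \emph{weight} of a cell be the number of $x_i$ assigned to it. We construct cells $A_1\supseteq\cdots\supseteq A_k$ such that
\begin{itemize}
\item no cluster is a flank of two of them;
\item neither $z$ nor $z^*$ is interior to any of them, and at most $\varepsilon s$ vertices of $Z$ are;
\item the weight of $A_k$ is at least a fraction of $N$ depending only on $\varepsilon$.
\end{itemize}
Start with $T^*$. Given the current cell, of weight $\omega$, remove $O(M)$ triangles so that it falls into $O(M)$ cells of weight at most $\omega/M$. This is possible by first removing $O(M)$ triangles to make the weights small, together with the triangles at the two outgoing edges, and then removing the branch points of the subtree that they span. Only $O(k/\varepsilon)$ of the new cells violate one of the first two requirements. Take $M$ to be a large multiple of $k/\varepsilon$. Then some other cell has weight $\Omega(\omega/M)$, and we choose it next.

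Let $x_i$ be assigned to $A_k$, and let $S$ be one of the $a$ sets covering $F_i$. Suppose that $S$ meets some frontier, and let $A_j$ and $A_{j'}$ be the first and last cells whose frontiers it meets. Two corresponding vertices of $S$ are joined by a path of at most $h+1$ clusters. The union of these clusters is connected, so it meets the frontier of $A_\ell$ whenever $j\le\ell\le j'$. Each cluster is a flank at most once. So for all but $h+1$ such $\ell$ the path contains a top of $A_\ell$, and then every cluster meeting $S$ is within distance $2h$ of that top in $J'$.

By the choice of $k$, there is an $\ell$ such that every vertex of $F_i$ on the frontier of $A_\ell$ lies in a cluster within distance $2h$ of a top of $A_\ell$. Fix an $\ell$ that works for at least a fraction $1/k$ of the $x_i$ assigned to $A_k$.

A path of $T$ meets $O(h)$ clusters within distance $2h$ of a given cluster, and it meets each in a subpath with $O(\varepsilon s)$ vertices. For each top, join to it all such subpaths of the frontier paths. We obtain two connected subgraphs with $O(h^2\varepsilon s)$ vertices. Add to them the vertices of $Z$ interior to $A_\ell$. They can be kept connected, because $Z\subseteq F_i$ is connected and is not entirely interior. For small $\varepsilon$ the resulting subgraphs $Y,Y'$ have at most $\delta s$ vertices. A path in $F_i$ from $x_i$ to $V(Z)\cup\{z^*\}$ meets the frontier or ends at an interior vertex of $Z$. In either case it meets $Y\cup Y'$.~\qed
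\bigskip

A \emph{junction} is a diagonal $d$ as in Section~\ref{sec:seams}, together with an inner vertex $x$ of degree at least three in its seam $K$. Its \emph{position} is the set of one or two vertices of $R$ corresponding to $x$. A family of junctions is \emph{independent} if their positions are pairwise disjoint and the ends of all their diagonals have the same color.

Fix that color, and let $R^+$ be the plane graph obtained from $R$ by adding all diagonals of that color. We regard each seam as a subgraph of $R^+$, by expanding the collapsed vertex into the edge $d$. Conversely, when a subgraph of $R$ is deleted from a seam, we mean its image in $R_H$. Distances are measured in $R$; they differ from those in $R_H$ by at most two.

Let $c$ be as in Lemma~\ref{lem:shape}. A \emph{$\rho$-trap} is a pair $(Z,W)$, where $Z$ is a connected subgraph of $R$ with at most $\rho$ vertices, and $W$ is a connected or null subgraph of $R^+$ at distance at least $4c\rho$ from $Z$. It \emph{catches} a junction if either $x\in Z$, or $x$ lies in an inner component $B$ of $K-V(Z\cup W)$ with at most one neighbor in $W$.

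In the second case apply Lemma~\ref{lem:shape} to $Z$ and that neighbor, if any. By Lemma~\ref{lem:two}, $B-V(B_1)$ is null or is a bare path leading to $W$. We call it the \emph{tail}, and we call $B_1$ the \emph{head}. The head contains $x$, and it is within distance $c\rho+2$ of $Z$.

Let $W^+$ be the component containing $W$ of the subgraph of $R^+$ induced by the vertices at distance at least $4c\rho$ from $Z$. After its last vertex at smaller distance, the tail stays in $W^+$. So by Lemma~\ref{lem:bare} it reaches $W^+$ within $O(\rho)$ steps. Let $J$ be the planar graph obtained from $R^+$ by contracting $W^+$ to a vertex $z^*$. If $W$ is null, let $z^*$ be a new isolated vertex.

\begin{lemma}\label{lem:halve}
There are absolute constants $\rho_0$ and $\eta_0>0$ with the following property. If $\rho>\rho_0$ and a $\rho$-trap catches an independent family of $N$ junctions, then for some $\rho'\le\rho/2$ there is a $\rho'$-trap catching at least $\eta_0N$ of them.
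\end{lemma}

\emph{Proof:}
For the $i$th junction let $F_i\subseteq J$ consist of $Z$, the head, the tail up to $z^*$, and the edges of the seam between them. If $x\in Z$, let $F_i=Z$. Let $x_i\in V(F_i)$ belong to the position of the junction. By Lemma~\ref{lem:shape} we may apply Lemma~\ref{lem:planar} with $s=O(\rho)$. Let $\sigma=\lfloor\rho/(20c)\rfloor$. Choose $\delta$ so that $Y$ and $Y'$ have at most $\sigma$ vertices each, even after we take spanning trees and replace their diagonals by paths of length two in $R$. We keep only the junctions for which the conclusion of Lemma~\ref{lem:planar} holds.

Suppose that $z^*\in Y'$. Let $W'$ be the union of $W^+$ and the rest of $Y'$. It has distance at least $4c\rho-2\sigma$ from $Z$, so it misses every head. Since $x$ is joined to $Z$ through its head, $Y$ meets $Z$ or a head. Therefore $z^*\notin Y$, and $(Y,W')$ is a $\sigma$-trap. For each junction that we kept, either $x\in Y$, or the component of $K-V(Y\cup W')$ containing $x$ lies in $B$ and can reach $W'$ only along the tail. So the junction is caught.

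By symmetry we may now assume that $z^*\notin Y\cup Y'$. Then each $x$ lies in $Y\cup Y'$ or in an inner component of $K-V(Y\cup Y')$. If $Y$ and $Y'$ are at distance at most $8c\sigma$, join them by a shortest path. Together with the null graph this gives a $(\rho/2)$-trap, as required.

Otherwise apply Lemma~\ref{lem:shape} to $Y$ and $Y'$. As $x$ does not lie on a bare path, we may assume by symmetry that $x\in Y\cup B_1$ for at least half of the junctions. Let $W'$ be induced by the vertices within distance $2c\sigma$ of $Y'$. It contains $B_2$ and misses $B_1$. So $(Y,W')$ is a $\sigma$-trap catching those junctions.~\qed
\bigskip

It remains to deal with traps of bounded size. Even then a head can be large, because Lemma~\ref{lem:shape} does not limit the number of neighbors of a black vertex of $Z$.

\begin{lemma}\label{lem:base}
If $\rho\le\rho_0$, then every independent family caught by a $\rho$-trap $(Z,W)$ has polynomially bounded size.
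\end{lemma}

\emph{Proof:}
Let $T$ be a tree in $R$ with $O(1)$ vertices, including those of $Z$. Call its black vertices \emph{hubs}. Add to $T$ a maximal family of paths of length at most $50$ between distinct hubs, internally disjoint from $T$ and from each other, and call the result $T^+$. By Lemma~\ref{lem:R}, $T^+$ has polynomially bounded size. Each of its faces is incident with at most $2|V(T)|$ of the paths, and hence with $O(1)$ vertices.

A junction is \emph{tame} for $T$ if its collapsed face has at most one corner in $T^+$, or has all its corners in $T$. It suffices to bound the number of tame junctions for every $T$. Indeed, take $T$ to span $Z$. By Lemma~\ref{lem:R}, the junctions that are not tame have only polynomially many different collapsed faces. Each of those faces is within bounded distance of $T$, and can be absorbed into a larger tree.

So consider a tame junction with $x\notin T^+$. Let $C$ be the component containing $x$ of the head minus $V(T^+)$. It lies in one face of $T^+$. Its \emph{attachments}, that is, its neighbors in $K$, are vertices of that face and possibly the first vertex of the tail. There are $O(1)$ of them. We claim that $C$ has $O(1)$ vertices.

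Let $E$ be the set of edges of $K$ with an end in $C$, and let $n$ of them be incident with hubs. By Lemma~\ref{lem:shape}, $C$ has at most $n+O(1)$ white vertices. Its black vertices have degree at least two, and by Lemma~\ref{lem:two} no two of degree two have the same neighbors. So Euler's formula gives at most $3n+O(1)$ black vertices of degree two, at most $2n+O(1)$ others, and
\[
|E|\le12n+O(1).
\]
By Lemmas~\ref{lem:shape} and~\ref{lem:loop}, every black vertex of $C$, and every black attachment other than a hub, has degree $O(1)$.

A \emph{strand} is a maximal sequence of consecutive rims of a facial walk such that each rim lies in $D$ and runs along two edges of $E$, and all internal black vertices are in $C$. There are $2n$ ends of strands at hubs, and $O(1)$ at other black attachments.

Any further end is caused by a white attachment $y$. Specifically, some angle between consecutive edges of $E$ at $y$ contains another edge of $K$ or meets $\partial D$. A spanning tree of $C$ and the edges of $E$ at $y$ divide the plane into regions, one for each angle. By Lemma~\ref{lem:two}, a bounded region whose angle contains another edge must contain another attachment. So there are $O(1)$ such ends.

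Thus all but $O(1)$ of the $2n$ ends belong to strands from a hub to a hub. These hubs are distinct by Lemma~\ref{lem:loop}. Every edge is followed by facial walks twice, so at most $2|E|/48\le n/2+O(1)$ strands follow more than $48$ edges.

A shorter strand between hubs must pass a white attachment. Otherwise, by tameness, it would give a path that could be added to $T^+$. Each such strand shares an internal black vertex with $O(1)$ others. If there were many, we could find three without common internal black vertices that join the same hubs and pass the same white attachment. These would give a $K_{3,3}$ minor in $D$. So there are $O(1)$ shorter strands between hubs. It follows that $2n\le n+O(1)$, and the claim is proved.

By Lemma~\ref{lem:two} and Menger's theorem, there are three paths through $C$ from $x$ to distinct attachments, disjoint except for $x$. If one ends at the first vertex of the tail, extend it along the tail to $z^*$. We obtain a tripod in $J$ with $O(1)$ vertices. To its vertex set add $z^*$ and the vertices of the face of $T^+$ containing $C$.

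Suppose that many junctions belong to one face. By the sunflower lemma~\cite{ER}, many of these sets have the same pairwise intersection. Discard the $O(1)$ junctions whose positions meet it, and stop each of the three paths at its first vertex in it. Three of the tripods then have the same three ends, and they give a $K_{3,3}$ minor in $J$. So each face of $T^+$ accounts for $O(1)$ tame junctions, and the lemma follows.~\qed

\begin{lemma}\label{lem:Q}
There is a set $Q\subseteq V(R)$ of polynomially bounded size that meets the position of every junction.
\end{lemma}

\emph{Proof:}
Let $t$ be the length of $\partial D$. The $t$-trap consisting of $\partial D$ and the null graph catches every junction. Given an independent family, apply Lemma~\ref{lem:halve} at most $\log_2t$ times, and then Lemma~\ref{lem:base}. Since $\eta_0^{-\log_2t}=t^{O(1)}$, the family has polynomially bounded size. Let $Q$ be the union of the positions in two maximal independent families, one for each color.~\qed

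\section{Proof of the Main Theorem}\label{sec:proof}

Join the set $Q$ of Lemma~\ref{lem:Q} to $\partial D$ by a forest of shortest paths, and cut $D$ along this forest. We obtain a disk $D'$, quadrangulated by a graph $R'$, whose perimeter $t$ is polynomially bounded. The faces of $R'$ correspond to the edges of $G$.

\begin{lemma}\label{lem:reroute}
Let $d$ be a diagonal of a face of $R'$, with an end not on $\partial D'$. Then collapsing the face along $d$ decreases the distance in $R'$ between some two vertices of $\partial D'$.
\end{lemma}

\emph{Proof:}
Suppose not, and let $K$ be the seam of $d$. It has no junction in the interior of $D'$. So by Lemma~\ref{lem:two} its part in the interior consists of internally disjoint paths $P_1,\ldots,P_m$, each joining two distinct boundary vertices.

Let $P_i'$ be a shortest path of $R'$ with the same ends as $P_i$. By assumption it is no longer than $P_i$, so it has no more internal black vertices. Break ties by a small generic perturbation of the edge lengths. Then any two of the $P_i'$ that meet do so in a subpath. As their ends do not alternate on $\partial D'$, they do not cross, and we can push them apart to internally disjoint arcs in the interior of $D'$.

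Near each black vertex, replace the corresponding vertex of $G$ by a small tree that crosses each passing arc exactly once and meets $\partial D'$ at most in the original vertex. The resulting graph $G'$ has $G$ as a minor. There is a homeomorphism of $D'$, fixing the boundary, that takes the $i$th arc to $P_i$ and its crossings with $G'$ to black vertices of $P_i$, for every $i$. The image of $G'$ in $\Sigma$ meets $K$ only in black vertices. So $G'$ can be drawn in $X(K)$, and hence in $\Sg$, a contradiction.~\qed
\bigskip

We can now prove Theorem~\ref{thm:main}, which we restate.

\begin{theorem}
Let $g\ge1$, and let $G$ be a $2$-connected excluded minor for $\Sg$. Then $|E(G)|$ is polynomially bounded.
\end{theorem}

\emph{Proof:}
By Lemma~\ref{lem:R}, only $O(t^2)$ faces of $R'$ have a diagonal with both ends on $\partial D'$. Consider any other face, with corners $q_0,q_1,q_2,q_3$ in order. Write $|uv|$ for distance in $R'$. By Lemma~\ref{lem:reroute}, and since $R'$ is bipartite, there are boundary vertices $a_0,a_1,a_2,a_3$ with
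\[
|a_0a_2|=|a_0q_0|+2+|q_2a_2|,\qquad |a_1a_3|=|a_1q_1|+2+|q_3a_3|.
\]
The \emph{type} of the face consists of these four vertices and the numbers $\ell_i=|a_iq_i|$. There are at most $t^6$ types, since $\ell_0$ and $\ell_1$ determine $\ell_2$ and $\ell_3$. Note that $|a_iq_{i\pm1}|=\ell_i+1$, with indices modulo four. Fix a shortest path from $a_i$ to $q_i$, and call it the \emph{$i$-leg} of the face.

Let $q$ and $q'$ be faces of the same type, possibly equal. We claim that the $i$-leg of $q$ and the $j$-leg of $q'$ are disjoint when $i\ne j$. For $j=i+2$, a common vertex would give $|a_ia_j|\le\ell_i+\ell_j$, which is false. For $j=i\pm1$, let $z$ be a common vertex, and put $\alpha=|zq_i|$ and $\beta=|zq_j'|$. Then
\[
\ell_i+1=|a_iq'_j|\le\ell_i-\alpha+\beta,\qquad \ell_j+1=|a_jq_i|\le\ell_j-\beta+\alpha.
\]
Adding these gives a contradiction, and the claim follows.

Suppose that three faces have the same type. The unions of their $0$-legs, of their $1$-legs and of their $2$-legs are three disjoint connected subgraphs, each incident with all three faces. This gives a $K_{3,3}$ minor in $D'$, which is impossible. Hence $|E(G)|\le2t^6+O(t^2)$.~\qed

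\section{A Lower Bound}\label{sec:lower}

In this section we justify the remarks in the introduction. The \emph{face-width} of an embedding is the least number of points in which a non-contractible closed curve meets the graph. We need two known results about the projective plane. Fiedler, Huneke, Richter and Robertson~\cite{FHRR} proved that a graph embedded there with face-width $r\ge3$ has genus $\lfloor r/2\rfloor$. Randby~\cite{Ran} proved that every minor-minimal embedding of face-width $r$ has $2r^2-r$ edges. The following is a direct consequence of their work.

\begin{theorem}\label{thm:lower}
For every $g\ge1$ there is an excluded minor for $\Sg$ that has $8g^2+14g+6$ edges and a square grid minor of side $\Omega(g)$.
\end{theorem}

\emph{Proof:}
Let $G$ be minor-minimal with face-width $r=2g+2$ in the projective plane. It has genus $g+1$ and the stated number of edges. Deleting or contracting any edge leaves face-width $2g+1$, and hence genus $g$. So $G$ is an excluded minor for $\Sg$. An embedding of face-width $r$ forces tree-width $\Omega(r)$~\cite{GM11}, and a projective-planar graph of tree-width $w$ has a square grid minor of side $\Omega(w)$~\cite{DFHT}.~\qed
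\bigskip

In~\cite{HK1}, the logarithmic bound on nested contractible cycles is shown to imply that a $2$-connected excluded minor contains no wall of height more than $O(\sqrt g\log g)$. The graphs of Theorem~\ref{thm:lower} are $2$-connected and contain walls of height $\Omega(g)$. So that bound does not hold for orientable surfaces. The example says nothing against the results of~\cite{HK1,HK2} for non-orientable surfaces.

By Theorems~\ref{thm:poly} and~\ref{thm:lower}, the largest excluded minor for $\Sg$ has between $8g^2$ and $(g+2)^c$ edges. We do not know whether the lower bound has the right order of magnitude.

\end{document}
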